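# A short proof that equally fast frogs coexist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deijfen, Hirscher and Lopes proved that two types of frogs on $\mathbb Z^d$ with the same jump probability coexist with positive probability, provided that no site is empty or that the number of frogs per site has finite mean. We give a short, self-contained proof that needs neither assumption. It uses no shape theorem, time constant or ergodic theorem. The only outside results are the local central limit theorem, Hoeffding's inequality and Fatou's lemma.

## 1. Introduction

Fix $d\ge1$ and $p\in(0,1]$, and let $e=(1,0,\dots,0)$. Each site $x\in\mathbb Z^d$ is the *home* of $\eta(x)$ frogs, where the $\eta(x)$ are i.i.d. with values in $\{0,1,2,\dots\}$. Call $x$ *occupied* if $\eta(x)\ge1$, and put $q=\mathbb P(\eta(0)\ge1)$. We exclude the case $q=0$, in which there are no frogs.

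Each frog has its own independent *walk*, which it starts from its home when it is woken. At each step the walk stays put with probability $1-p$, and otherwise moves to a uniformly chosen neighbour. The *configuration* $\omega$ records, at each site, the number of frogs and the increments of their walks.

At time $0$ the frogs at $0$ wake with type 1 and the frogs at $e$ wake with type 2. The frogs at any other site wake when an awake frog first reaches that site, and they take its type. If both types arrive first together, an arbitrary tie-breaking rule assigns the types. Let $G_i$ be the event that type $i$ wakes infinitely many frogs. This is the model of [DHL] with $p_1=p_2=p$.

**Theorem.** *For every $d\ge1$, every $p\in(0,1]$, every law of $\eta(0)$ with $q>0$, and every tie-breaking rule,*
$$\mathbb P(G_1\cap G_2)>0 .$$

### Previous results

Deijfen, Hirscher and Lopes [DHL] proved this when $q=1$ or $\mathbb E\eta(0)<\infty$. They expected the restriction to be unnecessary, as did Deijfen and Rosengren [DR], who showed that for lazy frogs the possibility of coexistence does not depend on the bounded starting sets. Coexistence with possibly unequal jump probabilities is known for $d=1$ and finite mean (Holmes and Kious [HK]), and for $d\ge2$ when most sites hold many frogs (Roy and Saha [RS]). Neither result contains the theorem of [DHL], and I know of no earlier proof of that theorem other than the original one.

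The original proof adapts the argument of Garet and Marchand [GM] to two distant starting sites. It needs:

1. the shape theorem and time constant of [AMP, AMPR], extended to lazy walks;
2. the consequence that each frog discovers only finitely many sites;
3. a bound on the delay caused by emptying one site, which rests on a large deviation estimate for linear growth and uses the finite mean;
4. a coupling that makes the starting sites adjacent, with a separate version for $p=1$.

### What is new

The proof below needs none of these four results, and it also settles the remaining case $q<1$, $\mathbb E\eta(0)=\infty$.

Take two consecutive occupied sites on the first axis, and consider the difference of their passage times to a distant target. Frogs move at speed at most one. By symmetry and Fatou's lemma, this trivial bound already forces the difference to oscillate by at least $2$ with positive probability (Section 3). Some integer then lies strictly inside the range of oscillation. Giving one type that head start lets each type win infinitely many sites outright, so ties never matter (Section 4).

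The only estimate required is that one passage time has finite mean. We prove it from scratch by a doubling argument that is the same for all $d$, $p$ and $q$ (Section 5).

Several ideas are borrowed. Telescoping expected passage times comes from [HP, GM], and combining limits of passage-time differences with symmetry comes from Hoffman [H]. Restricting to the occupied sites of a line is from [AMPR]. Exchanging the contents of two sites and prescribing the first steps of some frogs are devices used in [DHL]. The plan of waking many frogs so that one of them hits a given target is from [AMP].

## 2. Passage times

Let $t(x,y)$ be the least number of steps in which the walk of some frog with home $x$ reaches $y$. It is $\infty$ if no such walk reaches $y$, in particular if $x$ is empty. A *chain* from $x$ to $y$ is a sequence of distinct sites $x=v_0,\dots,v_m=y$, and its *duration* is $\sum_{i=1}^m t(v_{i-1},v_i)$.

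Let $T(x,y)$ be the least duration of a chain from $x$ to $y$, and let $T^w(x,y)$ be the least duration of such a chain that does not contain $w$. Then
$$T(x,z)\le T(x,y)+T(y,z),\qquad T(x,y)\ge\|x-y\|_1. \tag{1}$$
The first inequality follows by joining two chains and erasing loops. If $p=1$ and $T(x,y)<\infty$, then $T(x,y)$ has the parity of $\|x-y\|_1$.

For $y\notin\{0,e\}$ put
$$\tau_1(y)=T^e(0,y),\qquad \tau_2(y)=T^0(e,y).$$

**Lemma 1.** *If $\tau_1(y)<\tau_2(y)$, then $y$ is first reached by frogs of type 1 only. The same holds with the types exchanged.*

*Proof.* By induction along an optimal chain, $y$ is first reached at some time $n\le\tau_1(y)$. Suppose that a type 2 frog is among the first arrivals. Whatever the tie-breaking rule, its home is either $e$ or a site outside $\{0,e\}$ whose own first arrivals came earlier and included a type 2 frog. Tracing back gives a chain from $e$ to $y$ that avoids $0$ and has duration at most $n$. Hence $\tau_2(y)\le n\le\tau_1(y)$, a contradiction. ∎

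Let $B$ be the event that $\tau_1<\tau_2$ at infinitely many occupied sites and $\tau_2<\tau_1$ at infinitely many occupied sites. By Lemma 1, it suffices to prove that $\mathbb P(B)>0$.

## 3. An oscillation of size two

Write $\mathbb P_0$ and $\mathbb E_0$ for probability and expectation given that $0$ is occupied. List the occupied sites of the axis $\mathbb Ze$ in increasing order as $(x_n)_{n\in\mathbb Z}$, with $x_0=0$. Put $T_{m,n}=T(x_m,x_n)$.

**Lemma 2.** $\mathbb E_0T_{0,1}<\infty$.

This is proved in Section 5.

Reflecting all homes and walks by $x\mapsto-x$ preserves $\mathbb P_0$. So does reflecting them by $x\mapsto x_1-x$. Indeed, for each $\ell\ge1$ the reflection $x\mapsto\ell e-x$ preserves both $\mathbb P$ and the event that $0$ and $\ell e$ are consecutive occupied sites of the axis.

The law of the array $(T_{m,n})$ is therefore invariant under the index maps $n\mapsto-n$ and $n\mapsto1-n$, and hence under shifts. By (1) and Lemma 2, every $T_{m,n}$ is integrable. Define
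$$D_n=T_{0,n}-T_{1,n},\qquad U=\limsup_{n\to+\infty}D_n,\qquad L=\liminf_{n\to-\infty}D_n .$$
By the triangle inequality,
$$-T_{1,0}\le D_n\le T_{0,1}\quad\text{for all }n. \tag{2}$$
Thus $U$ and $L$ are integrable. Since the $D_n$ are integers, almost surely $D_n=U$ for infinitely many $n$ and $D_n=L$ for infinitely many $n$.

**Lemma 3.** $\mathbb P_0(U-L\ge2)>0$.

*Proof.* Shift invariance gives $\mathbb E_0D_n=\mathbb E_0T_{0,n}-\mathbb E_0T_{0,n-1}$. Hence, by (1),
$$\sum_{n=1}^M\mathbb E_0D_n=\mathbb E_0T_{0,M}\ge M\qquad\text{for all }M\ge1.$$
By (2) and Fatou's lemma, $\mathbb E_0U\ge\limsup_{n\to\infty}\mathbb E_0D_n\ge1$. The index map $n\mapsto1-n$ turns $D_n$ into $-D_{1-n}$, so $-L$ has the same law as $U$. Therefore $\mathbb E_0(U-L)\ge2$. ∎

## 4. Proof of the Theorem

By Lemma 3 there are deterministic integers $\ell\ge1$ and $j$ such that the event
$$A=\{\eta(0)\ge1,\ \ x_1=\ell e,\ \ L=j-1,\ \ U\ge j+1\}$$
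has positive probability. We discard from $A$ the null set where some $T_{m,n}$ is undefined or infinite. If $p=1$, then every $D_n$ has the parity of $\ell$ on $A$, and so $j-1\equiv\ell\pmod 2$.

**The head start.** Let $I=\{0,e,\dots,\ell e\}$, and choose an even $s\ge0$ with $s+j\ge\ell-1$. Fix two paths inside $I$, each of positive probability for the walk:

- $\gamma_1$ goes from $0$ to $0$ in $s$ steps, by shuttling between $0$ and $e$.
- $\gamma_2$ goes from $e$ to $\ell e$ in $s+j$ steps. It first spends $s+j-(\ell-1)$ steps shuttling between $e$ and $0$, and then goes straight to $\ell e$. If that number of steps is odd, then $p<1$, and we let one of them be a pause.

For any configuration $\omega$, define $\Phi\omega$ as follows. Exchange the data at the sites $e$ and $\ell e$. Then insert the increments of $\gamma_1$ at the start of the walk of each frog at $0$, and those of $\gamma_2$ at the start of the walk of each frog now at $e$.

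Let $H$ be the event that all walks from $0$ begin with $\gamma_1$ and all walks from $e$ begin with $\gamma_2$. Each site has finitely many frogs, so $\mathbb P(H\mid\eta)>0$. The exchange preserves $\mathbb P$, and given $\eta$, the insertion has the same effect on the law as conditioning on $H$. Thus
$$\mathbb P(\Phi\omega\in B)=\mathbb E\left[\frac{\mathbb P(B\cap H\mid\eta)}{\mathbb P(H\mid\eta)}\right].$$
The right side vanishes if $\mathbb P(B)=0$. It therefore suffices to show that $\Phi\omega\in B$ for every $\omega\in A$.

**Both types win infinitely often.** Fix $\omega\in A$. Primed quantities refer to $\Phi\omega$, and all others to $\omega$. Since $\gamma_1$ and $\gamma_2$ stay in $I$, for $u,v\notin I$ we have
$$t'(0,v)=s+t(x_0,v),\qquad t'(e,v)=s+j+t(x_1,v),\qquad t'(u,v)=t(u,v).$$
The only occupied sites of $I$ are $x_0,x_1$ in $\omega$, and $0,e$ in $\Phi\omega$. A chain of finite duration has no empty intermediate site. So for $n\notin\{0,1\}$,
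$$\tau_1'(x_n)=s+T^{x_1}(x_0,x_n)\ \ge\ s+T_{0,n}, \tag{3}$$
$$\tau_2'(x_n)=s+j+T^{x_0}(x_1,x_n)\ \ge\ s+j+T_{1,n}. \tag{4}$$

Suppose that $D_n=L$. By (2), $D_n<U\le T_{0,1}$, so $T_{0,n}<T_{0,1}+T_{1,n}$. An optimal chain from $x_0$ to $x_n$ therefore avoids $x_1$, and equality holds in (3). Hence
$$\tau_1'(x_n)=s+T_{1,n}+L<s+T_{1,n}+j\le\tau_2'(x_n).$$

Suppose that $D_n=U$. By (2), $D_n>L\ge-T_{1,0}$, so $T_{1,n}<T_{1,0}+T_{0,n}$. An optimal chain from $x_1$ to $x_n$ therefore avoids $x_0$, and equality holds in (4). Hence
$$\tau_2'(x_n)=s+T_{1,n}+j<s+T_{1,n}+U\le\tau_1'(x_n).$$

Each case occurs for infinitely many $n$, and the sites $x_n$ with $n\notin\{0,1\}$ are still occupied in $\Phi\omega$. Thus $\Phi\omega\in B$. ∎

## 5. Proof of Lemma 2

Here $|\cdot|$ is the maximum norm and $S$ is the walk started at $0$. The constants $c,C>0$ depend only on $d,p,q$ and may change from line to line.

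**Random walk facts.** The local central limit theorem [LL, Section 2.1] gives
$$\mathbb P(S_n=z)\le Cn^{-d/2}\qquad(n\ge1,\ z\in\mathbb Z^d), \tag{5}$$
and also $\mathbb P(S_n=z)+\mathbb P(S_{n+1}=z)\ge cn^{-d/2}$ for large $n$ and $|z|\le2\sqrt n$.

Let $R$ be a large integer, let $|z|\le R$, and let $V$ count the visits of $S$ to $z$ up to time $R^2$. Summing the lower bound over $R^2/4\le n<R^2$ gives $\mathbb EV\ge cR^{2-d}$. The strong Markov property and (5) give $\mathbb E[V\mid V\ge1]\le1+C\sum_{n=1}^{R^2}n^{-1/2}\le CR$. Hence
$$\mathbb P(S\text{ visits }z\text{ by time }R^2)\ge cR^{1-d}. \tag{6}$$

**Claim.** *For all large integers $k$ and all $z$ with $|z|\le k$,*
$$\mathbb P_0\big(T(0,z)>5k^{6d+6}\big)\le\exp(-ck).$$

The claim implies Lemma 2. Indeed, $\mathbb P_0(|x_1|>k)=(1-q)^k$, so a union bound gives
$$\mathbb P_0\big(T_{0,1}>5k^{6d+6}\big)\le(1-q)^k+k\exp(-ck),$$
and the right side is summable against any power of $k$.

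*Proof of the claim.* Put
$$r=k^{3d},\qquad N=r^d/k^2,\qquad R=2k^3r .$$
We reveal the configuration gradually to gather a team of $N$ frogs, and then show that one of them hits $z$.

*Gathering the team.* Initially the team consists of the first frog at $0$, and $0$ is the only *inspected* site. A member makes a *leap* as follows. We reveal the next $r^2$ steps of its walk, move it accordingly, and inspect the landing site to see whether it is occupied. The leap *succeeds* if that site is occupied and had not been inspected before. In that case the first frog of that site joins the team, with none of its walk revealed.

In each *round*, the frogs that were members at the start of the round take turns, and each leaps until it succeeds. So a complete round doubles the team. We stop as soon as there are $N$ members. We *abort* if some frog fails $k$ times in a row, or if some leap has displacement of norm greater than $kr$.

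There are at most $N-1$ turns, each of at most $k$ leaps, so at most $kN$ sites are ever inspected. By (5), given the past, a leap lands on an already inspected site with probability at most
$$kN\cdot Cr^{-d}=C/k\le1/2.$$
An uninspected site is occupied with probability $q$, independently of everything revealed. So each leap succeeds with conditional probability at least $q/2$. By Hoeffding's inequality in each coordinate, its displacement exceeds $kr$ with conditional probability at most $2d\exp(-k^2/2)$. As $N$ is a fixed power of $k$,
$$\mathbb P_0(\text{abort})\le N(1-q/2)^k+2dkN\exp(-k^2/2)\le\exp(-ck). \tag{7}$$

*Hitting the target.* Suppose that we do not abort. By induction on $i$, the following hold after $i$ rounds:

- every member is within distance $ik^2r$ of $0$;
- a member with home $x$ that has made $n$ steps satisfies $T(0,x)+n\le ikr^2$.

Indeed, an existing member makes at most $k$ leaps in a round. A new member has made no steps and sits where its recruiter landed, so it inherits both bounds, using (1).

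There are at most $\lceil\log_2N\rceil\le k$ rounds. Hence all $N$ members end within distance $k^3r+k\le R$ of $z$. Given everything revealed, their remaining steps form independent walks. By (6), the conditional probability that none of them visits $z$ within $R^2$ further steps is at most
$$\exp(-cNR^{1-d})=\exp(-c\,2^{1-d}k).$$
If one of them does, then $T(0,z)\le k^2r^2+R^2\le5k^{6d+6}$. Together with (7), this proves the claim, and with it Lemma 2 and the Theorem. ∎
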